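# A short proof that small free boundary CMC surfaces concentrate at critical points of the boundary mean curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laurain proved that embedded free boundary surfaces in a domain $\Omega\subset\mathbb R^3$, with constant mean curvature $1/\varepsilon$, diameter $O(\varepsilon)$ and area $O(\varepsilon^2)$, concentrate at critical points of the mean curvature $H$ of $\partial\Omega$. We prove this by solving one linear boundary value problem and applying the divergence theorem to a few explicit vector fields. No blow-up analysis, compactness theorem or classification of limits is used. The proof works in every dimension and for every topology, needs no area bound, and gives the optimal estimate $|\nabla H|\le C\varepsilon$ along the boundary of the surface.

## 1. Introduction

Let $\Omega\subset\mathbb R^{n+1}$, $n\ge2$, be a domain with smooth boundary, and let $H$ be the mean curvature of $\partial\Omega$. Mean curvature always means the average of the principal curvatures. A *free boundary hypersurface* in $\Omega$ is a compact embedded $C^2$ hypersurface $\Sigma$ whose interior lies in $\Omega$, whose boundary is nonempty and lies in $\partial\Omega$, and which meets $\partial\Omega$ orthogonally.

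**Theorem A (Laurain [12]).** *Let $n=2$. Let $\Sigma^\varepsilon$, $\varepsilon\to0$, be a sequence of free boundary surfaces in $\Omega$ with constant mean curvature $1/\varepsilon$, diameter $O(\varepsilon)$ and area $O(\varepsilon^2)$. Then a subsequence converges to a point of $\partial\Omega$ which is a critical point of $H$.*

For unbounded $\Omega$ it is understood that the surfaces do not escape to infinity, as hemispheres sliding along a plane could. We prove the following stronger statement.

**Theorem B.** *Let $n\ge 2$, let $K\subset\partial\Omega$ be compact, and let $\Lambda\ge1$. There are $\varepsilon_0,C>0$, depending only on $n,\Omega,K,\Lambda$, with the following property. If $0<\varepsilon<\varepsilon_0$ and $\Sigma$ is a free boundary hypersurface in $\Omega$ with constant mean curvature $1/\varepsilon$ and Euclidean diameter at most $\Lambda\varepsilon$, then*
$$|\nabla H(p)|\le C\varepsilon\qquad\text{for every }p\in\partial\Sigma\cap K .$$

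To deduce Theorem A, choose $p_\varepsilon\in\partial\Sigma^\varepsilon$ and a subsequence along which $p_\varepsilon\to p$. The diameters tend to zero, so $\Sigma^\varepsilon\to\{p\}$ in Hausdorff distance. Theorem B gives $\nabla H(p)=0$.

### Previous work

Fall constructed such surfaces near every nondegenerate critical point of $H$ [3], and showed that small isoperimetric regions concentrate at maxima of $H$ [4]. Without the diameter bound, concentration along submanifolds can occur, by Fall and Mahmoudi [5].

The only proof of Theorem A that I know is Laurain's, which is written for discs. It decomposes conformal parametrizations into spherical and hemispherical bubbles, using the Brezis–Coron classification, free boundary regularity estimates and Wente's inequality. It then uses Alexandrov reflection to show that a hemisphere is present, and finally passes to the limit in a balancing formula.

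Later work describes the limiting shape of hypersurfaces of almost constant mean curvature and arbitrary topology. See Ciraolo–Maggi [1] for closed hypersurfaces, Jia–Zhang [9] for a flat wall, and Delgadino–Weser [2] for a nearly flat wall with hydrophilic contact angle. We use none of these results.

### What is new

The shape of $\Sigma$ need not be determined at all. Balancing of forces and torques shows that the third derivatives of the wall, contracted with one $n\times n$ matrix $M$ of second moments, are $O(\varepsilon)$. It therefore suffices to show that $M$ is close to a positive multiple of the identity. We obtain this from Reilly's identity and two further integrations by parts, which replace the bubble decomposition. One application of the isoperimetric inequality replaces the Alexandrov reflection argument.

The identities we start from are known. The balancing formula is due to Kusner (see [10, 11]), and its use to detect $\nabla H$ is Laurain's idea. The use of the torsion function goes back to Reilly [14] and Ros [15]. The sum-of-squares form of Reilly's identity is that of Magnanini and Poggesi [13], and versions with mixed boundary conditions appear in [2, 7, 8]. We derive every identity we need.

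Besides the divergence theorem, we use only the Euclidean isoperimetric inequality, the Jordan–Brouwer theorem, standard local elliptic regularity, and the following textbook fact.

> **Dirichlet problem** [6, Theorem 9.15]. Let $D$ be a bounded $C^{1,1}$ domain. Let $L$ be a uniformly elliptic second order operator in nondivergence form, with leading coefficients continuous on $\overline D$, bounded first order coefficients, and no zeroth order term. If $1<q<\infty$ and $g\in L^q(D)$, then $Lv=g$ has a unique solution $v\in W^{2,q}(D)\cap W^{1,q}_0(D)$.

Elliptic theory is used only qualitatively, for one fixed hypersurface. None of its constants enters our estimates.

Sections 2–5 prove Theorem B with $C\sqrt\varepsilon$ in place of $C\varepsilon$, which already gives Theorem A. Section 6 obtains the optimal rate from one more integration by parts.

## 2. Setup

Throughout, $\varepsilon$ is small, and the constants in $C$ and $O(\cdot)$ depend only on $n,\Omega,K,\Lambda$. Points are written $X=(x,z)\in\mathbb R^n\times\mathbb R$. The indices $i,j,k$ run from $1$ to $n$ and are summed when repeated. Subscripts denote components of vectors and partial derivatives of functions. The measure of a set $S$, in its own dimension, is $|S|$.

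Fix $p\in\partial\Sigma\cap K$ and replace $\Sigma$ by its connected component containing $p$. Choose coordinates in which $p=0$ and $\Omega$ is locally $\{z>F(x)\}$, with $F(0)=0$ and $\nabla F(0)=0$. The size of this chart and the bounds on the derivatives of $F$ are uniform for $p\in K$. Put
$$a_{ij}=F_{ij}(0),\qquad b_{ijk}=F_{ijk}(0).$$
Since $nH=\operatorname{div}\big(\nabla F/\sqrt{1+|\nabla F|^2}\big)=\Delta F+O(|x|^2)$, we have
$$n\,\partial_kH(p)=b_{iik}.\tag{1}$$

Now dilate by $1/\varepsilon$. We keep the names $\Omega$ and $\Sigma$ for the dilated sets, but $H$ still refers to the original domain. Thus $\Sigma\subset\overline B_\Lambda$ has mean curvature $1$. We write $\Gamma=\partial\Sigma$.

In $B_{3\Lambda}$ the wall $\partial\Omega$ is the graph of $f(x)=F(\varepsilon x)/\varepsilon$, with outer unit normal $N=(\nabla f,-1)/\sqrt{1+|\nabla f|^2}$. On this part of the wall, Taylor's formula gives
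$$
\begin{aligned}
z&=\tfrac\varepsilon2a_{ij}x_ix_j+O(\varepsilon^2),\\
N_k&=\varepsilon a_{kj}x_j+\tfrac{\varepsilon^2}2b_{ijk}x_ix_j+O(\varepsilon^3),\\
N_z&=-1+O(\varepsilon^2).
\end{aligned}\tag{2}
$$
The second fundamental form of the wall, $A(v,v)=D_vN\cdot v$, is $O(\varepsilon)|v|^2$.

We need the region enclosed by $\Sigma$ and its torsion function. Because the contact angle is a right angle, both are obtained by doubling.

**Lemma 1.** *There is a Lipschitz open set $E\subset\Omega\cap B_{3\Lambda}$ with $\partial E=\Sigma\cup\omega$, where $\omega$ is a nonempty open subset of $\partial\Omega$ with boundary $\Gamma$. There is also a function $u\in C^1(\overline E)\cap W^{2,2}(E)$, smooth on $\overline E\setminus\Gamma$, such that*
$$\Delta u=n+1\ \text{ in }E,\qquad u=0\ \text{ on }\Sigma,\qquad \nabla u\cdot N=0\ \text{ on }\omega .$$

*Proof.* Use the normal coordinates $\Psi(x,t)=(x,f(x))-tN(x)$. For small $\varepsilon$, $\Psi$ is $C^1$-close to the identity on $B_{2\Lambda}$. It is therefore a diffeomorphism of this ball onto a neighbourhood of $\overline B_\Lambda$ contained in $B_{3\Lambda}$, and $\Omega$ corresponds to $\{t>0\}$.

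The hypersurface $\Psi^{-1}(\Sigma)$ meets $\{t=0\}$ exactly along its boundary, and $\partial_t$ is tangent to it there. Near a boundary point, after a rotation in $x$, it is thus a graph $x_1=g(x_2,\dots,x_n,t)$, $t\ge0$, with $g_t=0$ at $t=0$. The even extension of $g$ in $t$ is $C^2$. Hence $\Psi^{-1}(\Sigma)$ and its mirror image form a closed connected embedded $C^2$ hypersurface. By the Jordan–Brouwer theorem it bounds a domain $D\subset B_{2\Lambda}$, which is symmetric in $t$. Set
$$E=\Psi(D\cap\{t>0\}),\qquad\omega=\Psi(D\cap\{t=0\}).$$
These sets have the stated properties because $\partial D$ is transverse to $\{t=0\}$.

In normal coordinates the Laplacian has the form $\partial_t^2+\beta(x,t)\partial_t+\Delta_t$, where $\Delta_t$ is the Laplace–Beltrami operator of the level set of $t$ and involves only $x$-derivatives. The operator
$$L=\partial_t^2+\operatorname{sgn}(t)\,\beta(x,|t|)\,\partial_t+\Delta_{|t|}$$
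has continuous leading coefficients and bounded first order coefficients, and it commutes with $t\mapsto-t$. Fix $q>n+1$ and solve $Lv=n+1$ in $W^{2,q}(D)\cap W_0^{1,q}(D)$. Then $v\in C^1(\overline D)$ by the Sobolev embedding, and $v$ is even in $t$ by uniqueness. So $v_t=0$ on $\{t=0\}$, and $u=v\circ\Psi^{-1}$ solves the problem in $E$.

Finally, $\Sigma\setminus\Gamma$ is smooth because its mean curvature is constant. Local regularity for the Dirichlet and Neumann problems shows that $u$ is smooth on $\overline E\setminus\Gamma$. ∎

The edge $\Gamma$ does not contribute to our integrations by parts. Every vector field $Z$ used below is smooth on $\overline E\setminus\Gamma$, lies in $L^2(E)$, has integrable divergence, and has bounded normal component on $\partial E\setminus\Gamma$. The divergence theorem holds for such fields. Indeed, apply it to $\chi_rZ$, where the Lipschitz cutoff $\chi_r$ vanishes within distance $r$ of $\Gamma$, equals $1$ outside the $2r$-neighbourhood $U_r$ of $\Gamma$, and satisfies $|\nabla\chi_r|\le1/r$. Since $\Gamma$ has codimension two, $|U_r|/r^2$ stays bounded as $r\to0$. The extra term therefore satisfies
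$$\Big|\int_EZ\cdot\nabla\chi_r\Big|\le r^{-1}|U_r|^{1/2}\,\|Z\|_{L^2(E\cap U_r)}\longrightarrow0,$$
and the other terms converge by dominated convergence.

## 3. Balancing

Let $\nu$ be the unit normal of $\Sigma$ pointing out of $E$, and let $h=\operatorname{div}_\Sigma\nu$. Since $\Sigma$ is connected, $h$ is the constant $n$ or the constant $-n$. By orthogonality, the outer conormal of $\Sigma$ along $\Gamma$ is $N$. For a smooth vector field $Y$, the divergence theorems on $\Sigma$ and on $E$ read
$$\int_\Sigma\operatorname{div}_\Sigma Y=h\int_\Sigma Y\cdot\nu+\int_\Gamma Y\cdot N,\qquad \int_E\operatorname{div}Y=\int_\Sigma Y\cdot\nu+\int_\omega Y\cdot N .$$
Eliminating $\int_\Sigma Y\cdot\nu$ gives
$$\int_\Sigma\operatorname{div}_\Sigma Y-h\int_E\operatorname{div}Y=\mu(Y\cdot N),\qquad\text{where }\ \mu(\varphi):=\int_\Gamma\varphi-h\int_\omega\varphi.\tag{3}$$
The left side vanishes when $Y$ generates a translation or a rotation. Note that $|E|+|\omega|\le C$, because $E\subset B_{3\Lambda}$ and $\omega$ lies in a bounded part of the graph of $f$. Define
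$$M_{ij}=\mu(x_ix_j).$$
We make five choices of $Y$ in (3).

**Vertical translation.** For $Y=e_z$ we get $\int_\Gamma N_z=h\int_\omega N_z$. Since $-1\le N_z\le-\frac12$, it follows that $h=n$ and $|\Gamma|\le2n|\omega|\le C$. In particular
$$|\mu(\varphi)|\le C\sup_{\overline\omega}|\varphi|,$$
so the errors in (2) keep their order when we apply $\mu$.

The isoperimetric inequality for the projection of $\omega$ to $\mathbb R^n$ gives $|\omega|^{(n-1)/n}\le C|\Gamma|\le C|\omega|$. Since $|\omega|>0$, we conclude that
$$|\omega|\ge1/C.\tag{4}$$

**Rotations.** For $Y=ze_j-x_je_z$, (2) gives $Y\cdot N=x_j+O(\varepsilon^2)$. Hence $\mu(x_j)=O(\varepsilon^2)$.

**Horizontal translations.** For $Y=e_k$ we get
$$0=\mu(N_k)=\varepsilon a_{kj}\,\mu(x_j)+\tfrac{\varepsilon^2}2b_{ijk}M_{ij}+O(\varepsilon^3).$$
The first term on the right is $O(\varepsilon^3)$ by the previous step. Therefore
$$b_{ijk}M_{ij}=O(\varepsilon).\tag{5}$$

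**Dilation.** For $Y=X$ we get
$$n|\Sigma|-n(n+1)|E|=\mu(X\cdot N)=O(\varepsilon).\tag{6}$$
In particular $|\Sigma|\le C$, which is why no area hypothesis is needed.

**A quadratic field.** For $Y=-x_ix_je_z$ we have $\operatorname{div}Y=0$ and $Y\cdot N=x_ix_j+O(\varepsilon^2)$. Also $\operatorname{div}_\Sigma Y=-\nu\cdot D_\nu Y=(x_i\nu_j+x_j\nu_i)\nu_z$. Hence
$$M_{ij}=\int_\Sigma(x_i\nu_j+x_j\nu_i)\,\nu_z+O(\varepsilon^2).\tag{7}$$

## 4. Reilly's identity

On $\Sigma$ we have $\nabla u=u_\nu\nu$, where $u_\nu=\nabla u\cdot\nu$. For a unit hemisphere on a flat wall, $u=(|X|^2-1)/2$, so that $D^2u=I$ and $u_\nu=1$. We measure the failure of these two equalities by
$$T=D^2u-I,\qquad \eta=\Big(\int_E|T|^2+n\int_\Sigma(u_\nu-1)^2\Big)^{1/2}.$$
The number $\eta$ is finite by Lemma 1.

**Lemma 2.** *We have*
$$\eta^2=\mu(X\cdot N)-\int_\omega A(\nabla u,\nabla u).\tag{8}$$
*Moreover, $\int_E|\nabla u|^2+\int_\omega|\nabla u|^2\le C$ and $\eta\le C\sqrt\varepsilon$.*

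*Proof.* Since $\Delta u=n+1$, the matrix $T$ is trace free and divergence free. Thus $\operatorname{div}(T\nabla u)=|T|^2$. We compute the normal component of $T\nabla u$ on the two parts of $\partial E$.

On $\Sigma$ we have $n+1=\Delta u=D^2u(\nu,\nu)+nu_\nu$. Hence $T(\nabla u,\nu)=nu_\nu(1-u_\nu)$.

On $\omega$ the vector $\nabla u$ is tangent to the wall. Differentiating $\nabla u\cdot N=0$ in this direction gives $T(\nabla u,N)=D^2u(\nabla u,N)=-A(\nabla u,\nabla u)$.

The divergence theorem now yields
$$\int_E|T|^2=n\int_\Sigma u_\nu(1-u_\nu)-\int_\omega A(\nabla u,\nabla u).$$
Adding $n\int_\Sigma(1-u_\nu)^2$ to both sides, we obtain
$$\eta^2=n\int_\Sigma(1-u_\nu)-\int_\omega A(\nabla u,\nabla u).$$
Since $\int_\Sigma u_\nu=\int_E\Delta u=(n+1)|E|$, identity (8) follows from (6).

Next, the fields $u\nabla u$ and $(z-f(x))\,u\,e_z$ have zero normal component on $\partial E$. Therefore
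$$\int_E|\nabla u|^2=-(n+1)\int_Eu=(n+1)\int_E(z-f)\,u_z\le C\Big(\int_E|\nabla u|^2\Big)^{1/2},$$
and so $\int_E|\nabla u|^2\le C$. The field $|\nabla u|^2e_z$ and the Cauchy–Schwarz inequality then give
$$\frac12\int_\omega|\nabla u|^2\le-\int_\omega|\nabla u|^2N_z=\int_\Sigma u_\nu^2\,\nu_z-2\int_E\big(u_z+T(\nabla u,e_z)\big)\le C(1+\eta^2).$$
Insert this bound and (6) into (8), and recall that $A=O(\varepsilon)$. We get $\eta^2\le C\varepsilon(1+\eta^2)$. For small $\varepsilon$ this gives $\eta^2\le C\varepsilon$, and then $\int_\omega|\nabla u|^2\le C$. ∎

By Lemma 2, the bound $|E|+|\Sigma|\le C$ and the Cauchy–Schwarz inequality,
$$\int_E|T|\,(1+|\nabla u|)+\int_\Sigma\big(|u_\nu-1|+|u_\nu^2-1|\big)\le C\eta.\tag{9}$$

## 5. The second moments, and the proof of Theorem A

Put $m=\int_Eu_z$. We apply the divergence theorem to two more fields, and estimate the errors by (9).

**The field $x_iu_ze_j$.** Its divergence is $\delta_{ij}u_z+x_iT(e_j,e_z)$. Its normal component is $x_i\nu_j\nu_zu_\nu$ on $\Sigma$, and $x_iu_zN_j=O(\varepsilon)|\nabla u|$ on $\omega$. Hence
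$$\int_\Sigma x_i\nu_j\nu_z=m\,\delta_{ij}+O(\eta+\varepsilon).$$
By (7),
$$M_{ij}=2m\,\delta_{ij}+O(\eta+\varepsilon).\tag{10}$$

**The field $u_z\nabla u-e_z$.** Its divergence is $(n+2)u_z+T(\nabla u,e_z)$. Its normal component is $(u_\nu^2-1)\nu_z$ on $\Sigma$, and $-N_z=1+O(\varepsilon^2)$ on $\omega$. Hence
$$(n+2)\,m=|\omega|+O(\eta+\varepsilon).\tag{11}$$

Together, (10) and (11) say that
$$M_{ij}=\frac{2|\omega|}{n+2}\,\delta_{ij}+O(\eta+\varepsilon).$$
Substituting this in (5) gives $|\omega|\,b_{iik}=O(\eta+\varepsilon)$. By (1), (4) and Lemma 2,
$$|\nabla H(p)|\le C(\eta+\varepsilon)\le C\sqrt\varepsilon.\tag{12}$$
The right side tends to zero with $\varepsilon$, uniformly for $p\in\partial\Sigma\cap K$. By the argument following the statement of Theorem B, this proves Theorem A. ∎

## 6. The optimal rate: proof of Theorem B

By (12), it is enough to show that $\eta\le C\varepsilon$. We do so by checking that the two terms on the right of (8) cancel to leading order.

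Consider the field $u_i(u_ze_j-u_je_z)$. It is tangent to $\Sigma$, because $\nabla u=u_\nu\nu$ there. Its normal component on $\omega$ is $u_iu_j+O(\varepsilon)|\nabla u|^2$. Its divergence is
$$u_{ij}u_z-u_{iz}u_j=\delta_{ij}u_z+O(|T|\,|\nabla u|).$$
Therefore, by Lemma 2, (9) and (10),
$$\int_\omega u_iu_j=m\,\delta_{ij}+O(\eta+\varepsilon)=\tfrac12M_{ij}+O(\eta+\varepsilon).$$

On the wall, (2) gives $X\cdot N=\frac\varepsilon2a_{ij}x_ix_j+O(\varepsilon^2)$. For a tangent vector $v$,
$$A(v,v)=\frac{f_{ij}v_iv_j}{\sqrt{1+|\nabla f|^2}}=\varepsilon a_{ij}v_iv_j+O(\varepsilon^2)|v|^2 .$$
So (8) becomes
$$\eta^2=\varepsilon\,a_{ij}\Big(\tfrac12M_{ij}-\int_\omega u_iu_j\Big)+O(\varepsilon^2)\le C\varepsilon(\eta+\varepsilon).$$
Hence $\eta\le C\varepsilon$, and (12) gives $|\nabla H(p)|\le C\varepsilon$. ∎

**Sharpness.** Return to the original scale, and let $p_0$ be a nondegenerate critical point of $H$ for a domain in $\mathbb R^3$. Fall's surfaces [3] have mean curvature $1/\varepsilon$, concentrate at $p_0$, and converge to a unit hemisphere after translation and dilation by $1/\varepsilon$. For small $\varepsilon$ their boundaries therefore contain a point $p$ with $|p-p_0|\ge\varepsilon/2$. By nondegeneracy, $|\nabla H(p)|\ge c\,\varepsilon$ for some $c>0$ independent of $\varepsilon$. So the order $\varepsilon$ in Theorem B cannot be improved.
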